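\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\zZ}{\mathcal{Z}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Imm}{Im}
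\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\title[Stability Conditions and Complex Multiplication]{Stability Conditions on Abelian Varieties\\ Do Not Spread Out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F08; Secondary 14K05, 14K22, 14C25}
\keywords{Bridgeland stability conditions, Abelian varieties, Complex multiplication, Reduction modulo $p$, Bogomolov-Gieseker inequality}

\begin{abstract}
We show that the existence of a Bridgeland stability condition with a given central charge is neither an open nor a constructible property in smooth projective families. We write down a central charge on the fourth power of an elliptic curve, a polynomial with Gaussian integer coefficients in the standard divisors, which over the complex numbers belongs to a stability condition if and only if the curve has no complex multiplication. It belongs to no stability condition over the algebraic closure of any finite field. More generally, every complex abelian variety which is not of CM type has a power carrying a stability condition, with the full support property, whose central charge is not realized on any reduction to $\Fp$, for any prime $p$.
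\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Stability conditions on abelian varieties}
Let $X$ be a smooth projective variety. An algebraic class $z$ on $X$ with complex coefficients defines a homomorphism
\[
Z^z(-)=-\int_X z\cdot\ch(-),
\]
and a basic problem is to decide when $Z^z$ is the central charge of a stability condition in the sense of Bridgeland \cite{Bri}. For a complexified ample class $\Omega=B+i\omega$ and $z=e^{-\Omega}$ we write $Z_\Omega$ instead of $Z^z$.

On abelian threefolds the charges $Z_\Omega$ were realized in \cite{MP, BMS, Piy}. Piyaratne's proof \cite{Piy} uses Fourier-Mukai transforms, and he conjectured a construction in every dimension. Stability conditions are now known to exist on products of curves \cite{Liu} and on all smooth complex projective varieties \cite{Li}. This leaves the question of which other charges occur, and of how the answer varies with $X$.

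\subsection{Stability conditions in families}
There are good reasons to expect that the answer varies tamely. The stability conditions of \cite{Li} extend over arbitrary bases \cite{LLL}. Relative stability conditions and their moduli spaces were developed in \cite{BLMNPS}, and reduction modulo $p$ is the main tool behind the Bogomolov-Gieseker type inequality of \cite{LLPZ}. So suppose that $z$ is defined on a whole family, and that $Z^z$ is a central charge on the geometric generic fibre. Is it a central charge on all fibres over a dense open subset of the base?

We show that it need not be, already for abelian fourfolds. Let $E$ be an elliptic curve over an algebraically closed field. On $E^4$, with coordinates $a_1,\dots,a_4$, let $f_j$ be the class of the divisor $\{a_j=0\}$, and let $d_{jk}=f_j+f_k-[\{a_j=a_k\}]$. Define
\begin{equation}\label{eqn:z}
z=\bigl(1-4i(f_1+f_2)-f_1f_2\bigr)\bigl(1-4i(f_3+f_4)-f_3f_4\bigr)-5\,(d_{14}d_{23}-d_{13}d_{24}).
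\end{equation}

\begin{thm}\label{thm:elliptic}
Let $z$ be the class \eqref{eqn:z}.
\begin{enumerate}[label=(\arabic*)]
\item If $E$ is a complex elliptic curve with $\End(E)=\ZZ$, then $Z^z$ is the central charge of a stability condition on $D^b(E^4)$ with the full support property.
\item If $\End(E)\neq\ZZ$, in any characteristic, then $Z^z$ is not the central charge of any stability condition on $D^b(E^4)$.
\end{enumerate}
\end{thm}

In part (2) we allow the support property with respect to any lattice. As $Z^z$ has discrete image, this covers every heart on which $Z^z$ is a stability function with the Harder-Narasimhan property. The same statement holds for $E^n$ with $n>4$; see Note \ref{note:higher}.

\begin{cor}\label{cor:main}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item In a non-isotrivial family $E_s$ of elliptic curves over a complex curve, the set of $s$ for which $Z^z$ is a central charge on $E_s^4$ is the complement of a countable dense set. So this set is not constructible, and it has empty interior in the analytic topology.
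\item Let $E$ be an elliptic curve over $\QQ$ without complex multiplication. Then $Z^z$ is a central charge on $E_\CC^4$, but not on $E_{\Fp}^4$ for any prime $p$ of good reduction.
\end{enumerate}
\end{cor}

Indeed, CM points are countable and dense, and every elliptic curve over $\Fp$ has extra endomorphisms.

The second part of the corollary is an instance of a general phenomenon. By a \emph{reduction} of a complex abelian variety $A$ we mean the special fibre $A_s$ of an abelian scheme with generic fibre $A$, over a valuation ring of $\CC$ whose residue field is $\Fp$ for some $p$. These include all closed geometric fibres of all models of $A$ over finitely generated subrings of $\CC$. We write $\spe$ for the specialization of algebraic classes.

\begin{thm}\label{thm:general}
Let $A$ be a complex abelian variety which is not of CM type. Then there are an integer $n$ and an algebraic class $z$ on $A^n$, with complex coefficients, such that
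\begin{enumerate}[label=(\arabic*)]
\item $Z^z$ is the central charge of a stability condition on $D^b(A^n)$ with the full support property, and
\item for every reduction $A_s$ of $A$, no stability condition on $D^b(A_s^n)$ has central charge $Z^{\spe(z)}$.
\end{enumerate}
\end{thm}

\subsection{Main ingredients}

\subsubsection{Lifting from a special fibre}
A reduction $X_0$ of an abelian variety $X$ usually has more divisor classes than $X$. Choose a complexified ample class $\Omega$ on $X_0$ which involves the new classes. We show that a stability condition with charge $Z_\Omega$ induces one on $X$ (Theorem \ref{thm:generic}). Its charge is $Z^z$, where $z$ is the orthogonal projection of $e^{-\Omega}$ to the algebraic classes of $X$.

\subsubsection{An obstruction from line bundles}
On an abelian variety, the argument of the central charge of a line bundle cannot decrease when the line bundle moves in an ample direction (Proposition \ref{prop:obstruction}). We test $Z^{\spe(z)}$ on line bundles which exist only on special fibres.

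\subsubsection{Zeros of averages}
The projection $z$ is an average of conjugates of $e^{-\Omega}$ over a compact group. On $E^4$ we compute it by hand. In general we show that averaging creates zeros on a high power of the variety, and that these zeros violate the above monotonicity. Tate's theorem on endomorphisms allows us to use the same test class on every reduction.

\subsection{Scope of the results}
Our theorems concern central charges given by one algebraic class on all fibres. They do not exclude correcting the charge, separately on each special fibre, by classes which do not come from the generic fibre. On the fibre $X_0$ above such a correction exists by construction. We do not determine the stability manifolds of these varieties, and we have no example in dimension three.

\subsection{Relation to the existing works}
Our input is the construction of \cite{Liu, Li, LLL}, recalled as Theorem \ref{thm:Li}. In Section \ref{sec:existence} we deduce from it the form we need. The argument for the full support property given there is close to that of Cheng \cite{Che}.

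Stability conditions on the generic fibre of a formal deformation were studied for K3 surfaces by Huybrechts, Macr\`i and Stellari \cite{HMS}, and general deformation results have been announced by Li, Macr\`i, Perry, Stellari and Zhao. So we claim no novelty for Theorem \ref{thm:generic}. We give a short proof, modelled on Langton's \cite{Lan}, because we need mixed characteristic and charges which do not lift.

Phases of semihomogeneous bundles were studied by Polishchuk \cite{PolPhases}, and the stability of these bundles is due to Fu, Li and Zhao \cite{FLZ}. For the conjectural description of the stability manifold of $E^n$ see Haiden \cite{Hai}. Haiden and Sung \cite{HS} confirmed it for a component when $n=3$ and $E$ has no complex multiplication. Theorem \ref{thm:elliptic} shows that for $n\ge4$ no description can hold for all $E$, even if one only considers charges built from the divisors $f_j$ and $d_{jk}$.

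\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item Unless stated otherwise, varieties are smooth and projective over an algebraically closed field of arbitrary characteristic. All functors are derived.
\item $N(X)$ is the numerical Grothendieck group. We identify $N(X)_\QQ$ with the ring of algebraic cycles modulo numerical equivalence by the Chern character.
\item A class $B+i\omega\in\NS_\CC(X)$ is \emph{complexified ample} if $B,\omega$ are real and $\omega$ is ample.
\item $[m]$ is multiplication by $m$ on an abelian variety. We call an integer, or an isogeny, \emph{tame} if it, or its degree, is nonzero in the base field.
\end{itemize}

\section{Preliminaries}

\subsection{Stability conditions and mass}
A \emph{stability condition} on $D^b(X)$ is a pair $\sigma=(Z,\pP)$ as in \cite{Bri}, such that $Z$ factors through a quotient lattice $v\colon N(X)\to\Lambda$, and $\|v(F)\|\le C|Z(F)|$ for a constant $C$ and all semistable $F$. We call $\sigma$ \emph{full} if this support property holds with $\Lambda=N(X)$. Let
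\[
\zZ(X)\subset\Hom(N(X),\CC)
\]
be the set of central charges of full stability conditions.

If $F$ has Harder-Narasimhan factors $A_j$, its \emph{mass} is $m(F)=\sum_j|Z(A_j)|$. By the support property, only finitely many masses lie below any given bound, and only countably many real numbers are phases of semistable objects.

We use two facts from \cite[Theorem 7.1 and Proposition 8.1]{Bri}; see also \cite[Appendix A]{BMS}. First, there is an absolute constant $\epsilon_0>0$ such that every $W\colon\Lambda\to\CC$ with $|W-Z|\le\epsilon_0|Z|$ on semistable objects is the charge of a stability condition in the same component as $\sigma$. In particular $\zZ(X)$ is open. Second, the mass functions of two stability conditions in one component have bounded ratio.

The first part of the next lemma is due to Ikeda \cite{Ike}.

\begin{lem}\label{lem:mass}
Let $V\to F\to U\to V[1]$ be a distinguished triangle.
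\begin{enumerate}[label=(\arabic*)]
\item We have $m(F)\le m(U)+m(V)$.
\item Suppose that $\phi$ is not the phase of any semistable object, and that $U\in\pP(>\phi)$ and $V\in\pP(\le\phi)$. If equality holds in (1), then the triangle splits.
\end{enumerate}
\end{lem}
\begin{proof}
For $t\in\RR$ let $H^k_t$ be the cohomology functors of the heart $\pP((t,t+1])$. The additive function $r_t=\Imm(e^{-i\pi t}Z)$ is nonnegative on this heart. Put
\[
l_t(F)=\sum_k r_t(H^k_t(F))=\sum_j|r_t(A_j)|.
\]
This is continuous in $t$, and $m(F)=\frac\pi2\int_0^1l_t(F)\,dt$. By the long exact sequence,
\[
l_t(F)=l_t(U)+l_t(V)-2\sum_k r_t\bigl(\operatorname{im}(H^k_t(U)\to H^{k}_t(V[1]))\bigr).
\]
This proves (1). In case of equality the last sum vanishes for all $t$, by continuity and periodicity. In (2) the function $r_\phi$ is positive on nonzero objects of the heart, so $H^0_\phi(U)\to H^0_\phi(V[1])$ is zero. Since $U$ lies in degrees $\le0$ and $V[1]$ in degrees $\ge0$, the map $U\to V[1]$ is zero.
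\end{proof}

\subsection{Abelian varieties}
Let $X$ be an abelian variety with a polarization. Then $\NS_\RR(X)$ is the space of elements of $\End(X)_\RR$ fixed by the Rosati involution $\dagger$. The ample classes are the elements $f^\dagger f$ with $f$ invertible, so $\End(X)_\RR^\times$ acts transitively on the ample cone. See \cite[Sections 20 and 21]{Mum}.

\begin{lem}[{\cite[Theorem 3.5.1 and Corollary 2.2.2]{Pol}; see also \cite{LLL}}]\label{lem:isogeny}
Let $\sigma=(Z,\pP)$ be a stability condition on an abelian variety $X$.
\begin{enumerate}[label=(\arabic*)]
\item $\sigma$ is invariant under translations and under tensoring by $\Pic^0(X)$.
\item If $f\colon X\to X$ is a tame isogeny, then $Z\circ f_*$ and $Z\circ f^*$ are central charges of stability conditions. An object $F$ is semistable for them if and only if $f_*F$, respectively $f^*F$, is $\sigma$-semistable.
\end{enumerate}
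\end{lem}

Since $f_*$ and $f^*$ are invertible on $N(X)_\QQ$, the stability conditions in (2) are full when $\sigma$ is.

Let $X_s$ be a reduction of a complex abelian variety $X$. Specialization identifies their $\ell$-adic cohomology rings for $\ell\ne p$, compatibly with cycle classes. Numerical and homological equivalence agree on $X$ by \cite{Lie}. So we obtain a map $\spe\colon N(X)\to N(X_s)$. It preserves intersection numbers, and hence it is injective.

\subsection{The stability conditions of Liu and Li}
For an elliptic curve $C$, let $H$ be the sum of the pullbacks to $C^N$ of the origins of the factors. Let $\rho\colon C^N\to(\PP^1)^N\to\operatorname{Sym}^N\PP^1=\PP^N$ be the finite map defined by the Weierstrass double cover. Thus $\rho^*\oO(1)\cong\oO(2H)$.

\begin{thm}[\cite{Liu, Li}; over arbitrary fields \cite{LLL}]\label{thm:Li}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
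\item There is a continuous family $\sigma^{a,b}$, $(a,b)\in\RR_{>0}\times\RR$, of stability conditions on $D^b(C^N)$ with charges $Z_{(b+ia)H}$, supported on the lattice of vectors $(H^j\ch_{N-j})_j$. Tensoring by $\oO(H)$ takes $\sigma^{a,b}$ to $\sigma^{a,b+1}$. For tame $m$, an object $F$ is $\sigma^{m^2a,0}$-semistable if and only if $[m]_*F$ is $\sigma^{a,0}$-semistable.
\item Let $\iota\colon X\to\PP^N$ be a closed embedding. For a suitable $C$ and all $a\gg0$ there is a stability condition on $D^b(X)$ with charge $Z_{iaH}\circ\rho^*\iota_*$, for which $F$ is semistable of phase $\phi$ if and only if $\rho^*\iota_*F$ is $\sigma^{a,0}$-semistable of phase $\phi$.
\end{enumerate}
\end{thm}

Only part (1) is needed for Theorem \ref{thm:elliptic}.

\section{Central Charges on Abelian Varieties}
In this section $X$ is an abelian variety of dimension $g$.

\subsection{The standard central charges}\label{sec:existence}

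\begin{prop}\label{prop:standard}
We have $Z_\Omega\in\zZ(X)$ for every complexified ample class $\Omega$.
\end{prop}
\begin{proof}
\emph{Step 1.} We find a very ample line bundle $L$ and a stability condition with charge $Z_{icL}$, for some $c>0$, such that
\begin{equation}\label{eqn:twist-mass}
m(F\otimes L)\le C_1\,m(F)\quad\text{for a constant $C_1$ and all $F$.}
\end{equation}
If $X$ is a power of an elliptic curve, this follows from Theorem \ref{thm:Li}(1), as the $\sigma^{a,b}$ lie in one component.

In general, embed $X$ by $L$ and apply Theorem \ref{thm:Li}(2), with $a$ the square of a large tame integer. The resulting stability condition inherits \eqref{eqn:twist-mass} from $\sigma^{a,0}$. By Grothendieck-Riemann-Roch its charge is $\deg\rho$ times
\[
W_a(F)=-\int_Xe^{-iaL/2}\,\tau\,\ch(F),\qquad \tau=\iota^*\operatorname{td}(\PP^N)^{-1}.
\]
Here $\tau$ is a polynomial in $L$ with constant term $1$. Put $v_j(F)=\int_XL^j\tau\ch(F)$. The support property of $\sigma^{1,0}$, applied to $[\sqrt a]_*\rho^*\iota_*F$, gives
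\[
a^j|v_j(F)|\le C_2|W_a(F)|
\]
for semistable $F$, with $C_2$ independent of $a$. The coefficient of $L^j$ in $e^{-iaL/2}(\tau^{-1}-1)$ is $O(a^{j-1})$. Therefore $|Z_{iaL/2}-W_a|\le(C_3/a)|W_a|$ on semistable objects. For large $a$ we can deform $W_a$ to $Z_{iaL/2}$, and \eqref{eqn:twist-mass} is preserved.

\emph{Step 2.} This stability condition is full. Write $Z$ for its charge. Every $G\in D^b(X)$ is a direct summand of an iterated extension of shifts of $\oO_X,L,\dots,L^g$, by \cite[Theorem 4]{Orl}. So \eqref{eqn:twist-mass} and Lemma \ref{lem:mass}(1) give a constant $C_G$ with
\[
|Z(F\otimes G)|\le m(F\otimes G)\le C_G\,|Z(F)|
\]
for all semistable $F$. The functionals $Z(-\otimes G)$ span $\Hom(N(X),\CC)$, because $e^{-icL}$ is a unit in $N(X)_\CC$. This is the full support property.

\emph{Step 3.} Let $\Gamma\subset GL(N(X)_\RR)$ be the group generated by positive scalars, by tensoring with line bundles, and by the maps $f_*$ for tame isogenies $f$. Since $f_*f^*=\deg f$, Lemma \ref{lem:isogeny} shows that $\Gamma$ preserves $\zZ(X)$. As $\zZ(X)$ is open, the closure $\overline\Gamma$ also preserves it.

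The quotients $f/m$ with $f$ and $m$ tame are dense in $\End(X)_\RR$; in characteristic $p$ one may take $f\in1+p\End(X)$. Conjugating multiplication by $e^{D}$, $D\in\NS(X)$, by $[m]_*$ gives multiplication by $e^{D/m^2}$. Hence $\overline\Gamma$ contains the actions of $\End(X)_\RR^\times$ and of $\NS_\RR(X)$. Now $Z_\Omega\circ f_*=Z_{f^*\Omega}$ and $Z_\Omega(e^D\cdot-)=Z_{\Omega-D}$, and these operations are transitive on complexified ample classes.
\end{proof}

\subsection{An obstruction}
The following is a special case of \cite[Corollary 2.16]{FLZ}. We recall the argument, as we use it in all characteristics.

\begin{lem}\label{lem:line-bundles}
Line bundles on $X$ are semistable for every stability condition.
\end{lem}
\begin{proof}
It is enough to treat $\oO_X$. If it is unstable, cut its Harder-Narasimhan filtration into two nonzero pieces. By Lemma \ref{lem:isogeny}(1) they are translation invariant, so their cohomology sheaves are homogeneous bundles. The Fourier-Mukai transform \cite{Muk} then gives a triangle $U\to\oO_0\to V$ on the dual variety, where $U,V$ are nonzero, have finite support, and satisfy $\Hom(U,V[k])=0$ for $k\le0$.

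Away from the origin $V\cong U[1]$, so both objects are supported at the origin. Let $a$ be the top degree of $U$ and $b$ the bottom degree of $V$. Then
\[
\Hom(U,V[b-a])=\Hom(\mathcal H^a(U),\mathcal H^b(V))\ne0,
\]
and so $b>a$. It follows that $\mathcal H^a(U)$ injects into $\mathcal H^a(\oO_0)$, and that $\mathcal H^b(\oO_0)$ surjects onto $\mathcal H^b(V)$. Thus $a=b=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:obstruction}
Let $Z$ be the central charge of a stability condition on $X$. Let $D,H\in\NS_\RR(X)$ with $H$ nef, and put $P(t)=Z(e^{D+tH})$. Then
\[
\Imm\frac{P'(t)}{P(t)}\ge0\quad\text{for all $t\in\RR$ with $P(t)\ne0$.}
\]
\end{prop}
\begin{proof}
Suppose the inequality fails, say at $t=0$. Failure is an open condition on $(D,H)$. So we may assume that $H$ is ample, and that $D$ and $H$ are rational with tame denominators. Take a small rational $\delta>0$ with tame denominator. Then the numbers $P(j\delta)$, $0\le j\le g$, are nonzero, and their argument decreases at each step by an angle in $(0,\pi)$.

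Choose a tame $m$ and line bundles $L_j$ of class $m^2(D+j\delta H)$. Then $Z([m]_*L_j)=m^{2g}P(j\delta)$. By Lemmas \ref{lem:isogeny} and \ref{lem:line-bundles}, $L_j$ is semistable for a stability condition with charge $Z\circ[m]_*$, say of phase $\phi_j$. We have
\[
\phi_{j+1}-\phi_j\in(-1,0)+2\ZZ.
\]
An ample line bundle on $X$ has a nonzero section, so $\phi_{j+1}\ge\phi_j$. Therefore $\phi_{j+1}>\phi_j+1$, and $\phi_g>\phi_0+g$. But $\Ext^g(L_g,L_0)\ne0$ by Serre duality, which gives $\phi_g\le\phi_0+g$. This is a contradiction.
\end{proof}

\section{Stability Conditions on the Generic Fibre}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field $k$, uniformizer $\varpi$ and fraction field $K$. Let $\xX$ be a smooth projective scheme over $R$, with special fibre $\iota\colon X_0\to\xX$. For $\fF\in D^b(\xX)$ we write $\fF_0=\iota^*\fF$, and we call $\fF$ a \emph{model} of its generic fibre $\fF_K$. Every object of $D^b(\xX_K)$ has a model, and $\spe[\fF_K]=[\fF_0]$.

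Fix a stability condition $(Z_0,\pP_0)$ on $D^b(X_0)$. We call a model $\fF$ \emph{minimal} if $m(\fF_0)$ is the least among all models of $\fF_K$. Minimal models exist, since the set of masses is discrete.

\begin{lem}\label{lem:lift}
Let $\fF$ be a minimal model, and suppose that $\phi$ is not the phase of any semistable object. Let $U\to\fF_0\to V$ be the triangle with $U\in\pP_0(>\phi)$ and $V\in\pP_0(\le\phi)$. Then it is the special fibre of a triangle $\uU\to\fF\to\vV$ in $D^b(\xX)$, and $\uU$, $\vV$ are minimal models.
\end{lem}
\begin{proof}
Let $\fF^1$ be the fibre of $\fF\to\iota_*V$. It is a model of $\fF_K$. The counit $\iota^*\iota_*V\to V$ has fibre $V[1]$. So the octahedral axiom gives a triangle
\[
V\to\fF^1_0\to U\to V[1],
\]
such that $\fF^1_0\to\fF_0$ is the composite $\fF^1_0\to U\to\fF_0$. Minimality gives $m(\fF^1_0)\ge m(\fF_0)=m(U)+m(V)$. By Lemma \ref{lem:mass} the triangle splits, and $\fF^1$ is again minimal.

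Repeating this, we get a tower $\cdots\to\fF^2\to\fF^1\to\fF^0=\fF$. Let $U^n$ be the part of $\fF^n_0$ in $\pP_0(>\phi)$. The transition maps factor as $\fF^{n+1}_0\to U^n\to\fF^n_0$, and the composites $U^{n+1}\to\fF^{n+1}_0\to U^n$ are isomorphisms.

Let $\uU=\holim\fF^n$, taken in the derived category of quasi-coherent sheaves on $\xX$. Embed $\xX$ in $\PP^N_R$. For each $j$, the complex
\[
M_j=R\Gamma(\uU(j))=\holim R\Gamma(\fF^n(j))
\]
is a limit of perfect complexes of $R$-modules, so it is derived $\varpi$-complete. Tensoring with $k$ commutes with this limit, because $k$ is perfect over $R$. Hence
\begin{equation}\label{eqn:limit}
H^*(X_0,\uU_0(j))=H^*(M_j\otimes k)=\varprojlim H^*(X_0,\fF^n_0(j))=H^*(X_0,U(j)).
\end{equation}
This is finite dimensional, so $M_j$ is perfect. Beilinson's resolution on $\PP^N_R$ now shows that $\uU\in D^b(\xX)$. By \eqref{eqn:limit}, the composite $\uU_0\to\fF^1_0\to U$ is an isomorphism. Let $\vV$ be the cone of $\uU\to\fF$; then $\vV_0\cong V$.

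Finally, let $\uU'$ and $\vV'$ be any models of $\uU_K$ and $\vV_K$. After multiplication by a power of $\varpi$, the map $\vV_K\to\uU_K[1]$ extends to a map $\vV'\to\uU'[1]$. Its fibre is a model of $\fF_K$. So Lemma \ref{lem:mass}(1) gives $m(U)+m(V)\le m(\uU'_0)+m(\vV'_0)$, and $\uU$ and $\vV$ are minimal.
\end{proof}

\begin{thm}\label{thm:generic}
Let $\pP(\phi)\subset D^b(\xX_{\overline K})$ consist of the objects which, over some finite extension of $K$, have a model with special fibre in $\pP_0(\phi)$. Then $\pP$ is a slicing compatible with the charge $Z_0\circ\spe$.

If $\xX$ is an abelian scheme, $\overline K\cong\CC$, and $(Z_0,\pP_0)$ is full, then $(Z_0\circ\spe,\pP)$ is a full stability condition.
\end{thm}
\begin{proof}
The integral closure of $R$ in a finite extension of $K$ is a complete discrete valuation ring with residue field $k$. Base change to it does not alter special fibres. So any finite set of objects may be assumed to be defined over $K$.

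Nonzero objects of $\pP(\phi)$ have charge in $\RR_{>0}e^{i\pi\phi}$ by definition. Semicontinuity gives $\Hom(\pP(\phi),\pP(\psi))=0$ for $\phi>\psi$. Given an object, choose a minimal model $\fF$. By Lemma \ref{lem:lift} and induction on the number of factors, the Harder-Narasimhan filtration of $\fF_0$ lifts to $\fF$. Its generic fibre is the required filtration.

In the last assertion $\spe$ is an injection of numerical Grothendieck groups. It takes classes of semistable objects to classes of semistable objects, so the full support property is inherited.
\end{proof}

\begin{cor}\label{cor:lifting}
Every complex abelian variety $A$ has a reduction $A_0$ such that
\[
Z_\Omega\circ\spe\in\zZ(A^n)
\]
for all $n$ and all complexified ample classes $\Omega$ on $A_0^n$.
\end{cor}
\begin{proof}
Extend $A$ to a projective abelian scheme over a finitely generated subring of $\CC$. By \cite{Cas} this ring embeds in $\ZZ_p$ for some $p$, and hence in the Witt ring $R=W(\Fp)$. The field $\overline K$ has the cardinality of $\CC$, so the embedding extends to an isomorphism $\CC\cong\overline K$. Now apply Proposition \ref{prop:standard} to $A_0^n$, and then Theorem \ref{thm:generic}.
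\end{proof}

\section{The Fourth Power of an Elliptic Curve}

\subsection{Intersection numbers}
Let $E$ be an elliptic curve with $\End(E)\ne\ZZ$, and choose an imaginary quadratic subfield of $\End(E)_\QQ$. The product polarization identifies the complex Hermitian $4\times4$ matrices with a subspace of $\NS_\RR(E^4)$. Positive definite matrices are ample, and
\[
\int_{E^4}e^M=\det M.
\]
In terms of elementary matrices, $f_j=e_{jj}$ and $d_{jk}=e_{jk}+e_{kj}$. These span the real symmetric matrices. We put
\begin{gather*}
\theta_1=f_1+f_2,\qquad \theta_2=f_3+f_4,\qquad x_1=i(e_{21}-e_{12}),\qquad x_2=i(e_{43}-e_{34}),\\
y_1=1-4i\theta_1-f_1f_2,\qquad y_2=1-4i\theta_2-f_3f_4,\qquad w=d_{14}d_{23}-d_{13}d_{24},
\end{gather*}
and $\theta=\theta_1+\theta_2$, $x=x_1+x_2$. The class \eqref{eqn:z} is $z=y_1y_2-5w$.

\begin{lem}\label{lem:intersections}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
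\item For every symmetric matrix $S$ we have $\int x_1e^S=\int x_2e^S=0$ and $\int we^S=3\int x_1x_2e^S$.
\item For every $t$ we have $\int we^{x+t\theta}=4$.
\end{enumerate}
\end{lem}
\begin{proof}
The polynomial $\det(S+ux_j)$ is even in $u$, as one sees by transposing. This gives the first claim. For the others we may assume that the matrix $M$ in the exponent has an inverse $N$. Differentiating the determinant twice gives
\[
\int UVe^M=\det M\,\bigl(\tr(NU)\tr(NV)-\tr(NUNV)\bigr),
\]
where the product on the left is the intersection product. Also $\tr(Ne_{ab}Ne_{cd})=N_{da}N_{bc}$.

If $M$ is symmetric, we obtain
\begin{align*}
\textstyle\int x_1x_2e^M&=\det M\,(2N_{14}N_{23}-2N_{13}N_{24}),\\
\textstyle\int d_{14}d_{23}e^M&=\det M\,(4N_{14}N_{23}-2N_{12}N_{34}-2N_{13}N_{24}),\\
\textstyle\int d_{13}d_{24}e^M&=\det M\,(4N_{13}N_{24}-2N_{12}N_{34}-2N_{14}N_{23}).
\end{align*}
This proves (1). If $M$ is block diagonal with two $2\times2$ blocks, we obtain
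\[
\int we^M=-\det M\,(N_{12}-N_{21})(N_{34}-N_{43})=-(M_{12}-M_{21})(M_{34}-M_{43}).
\]
For $M=x+t\theta$ this equals $-(-2i)^2=4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:elliptic}}
(1) Let $E$ be a complex elliptic curve with $\End(E)=\ZZ$, and let $E_0$ be the reduction given by Corollary \ref{cor:lifting}. As $E_0$ is defined over $\Fp$, we have $\End(E_0)\neq\ZZ$, and the above notation applies to $E_0^4$. The class
\[
\omega=4\theta+\sqrt{15}\,x
\]
has eigenvalues $4\pm\sqrt{15}$, so it is ample. Hence $Z_{i\omega}\circ\spe\in\zZ(E^4)$.

Each $2\times2$ block of $\omega$ has determinant $1$. Therefore
\[
e^{-i\omega}=(y_1-i\sqrt{15}\,x_1)(y_2-i\sqrt{15}\,x_2).
\]
For symmetric $S$, the classes $y_je^S$ are linear combinations of exponentials of symmetric matrices. So Lemma \ref{lem:intersections}(1) gives
\[
\int e^{-i\omega}e^S=\int(y_1y_2-15x_1x_2)e^S=\int(y_1y_2-5w)e^S=\int ze^S.
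\]
The Hodge ring of a power of an elliptic curve is generated by divisors; see \cite[Section 3]{Gor}. Since $\End(E)=\ZZ$, the classes $e^S$ span $N(E^4)_\QQ$. Thus $Z_{i\omega}\circ\spe=Z^z$, as required.

\medskip
(2) Let $\End(E)\ne\ZZ$. On $E^2$ we have $\int y_1e^{x_1+t\theta_1}=(t^2-1)-8it-1$. By Lemma \ref{lem:intersections}(2),
\[
P(t)=Z^z(e^{x+t\theta})=20-(t^2-8it-2)^2.
\]
So $P(0)=16$ and $P'(0)=-32i$, and $\Imm(P'(0)/P(0))=-2$. By Proposition \ref{prop:obstruction}, $Z^z$ is not the charge of a stability condition. \qed

\begin{note}\label{note:higher}
For $n>4$, replace $z$ by $z\prod_{j>4}(1-if_j)$ and $\omega$ by $\omega+\sum_{j>4}f_j$. Keeping the nef class $\theta=f_1+\dots+f_4$ in (2), the same proof gives Theorem \ref{thm:elliptic} for $E^n$.
\end{note}

\begin{note}
The example has a counterpart for slope stability. Put
\[
\gamma=f_1f_2+f_3f_4+16\,\theta_1\theta_2+5w.
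\]
If $E$ is a complex curve with $\End(E)=\ZZ$, the matrix $\omega$ defines a transcendental K\"ahler class on $E^4$. Against algebraic classes, $\omega^2/2$ pairs like $\gamma$, and $\omega^3$ like $4\theta^3$. So the Bogomolov-Gieseker inequality for K\"ahler classes gives $\gamma\cdot(\ch_1^2-2\ch_0\ch_2)\ge0$ for all $\theta$-semistable torsion free sheaves.

If $\End(E)\neq\ZZ$, a nonzero multiple of $x$ is the class of a line bundle $L$. We have $\theta^3x=0$ and $\gamma x^2=36$. So the polystable bundle $L\oplus L^{-1}$ violates the same inequality. In particular the inequality fails on every reduction.
\end{note}

\section{Abelian Varieties without Complex Multiplication}
In this section we prove Theorem \ref{thm:general}. Let $A$ be a polarized complex abelian variety which is not of CM type. Cohomology has complex coefficients.

\subsection{A divisor class common to all reductions}
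Let $G\subset Sp(H^1(A))$ be the group fixing all algebraic classes on all powers of $A$. By the theorems of Lieberman and Jannsen, $G$ is reductive and its invariants in $H^*(A^n)$ are spanned by algebraic classes; see \cite{Lie, Jan} and \cite[Chapter 6]{And}. Let $G_c$ be a maximal compact subgroup, with Haar measure $dk$ of total mass one. Then
\[
\pr(a)=\int_{G_c}ka\,dk
\]
is the unique algebraic class with complex coefficients which has the same intersection numbers as $a$ with all algebraic classes.

The identity component $G^\circ$ contains the Hodge group, so it is not commutative. Let $T\subset G$ be a maximal torus and $T_c$ its maximal compact subgroup. Choose $u\in T_c$ which is not central in $G$.

Let $X=A\times A$, of dimension $d$, with the product polarization $\theta$. The polarization of $A$ gives a $G$-equivariant embedding
\[
\End(H^1(A))\cong H^1(A)\otimes H^1(A)\subset H^2(X),\qquad f\mapsto[f].
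\]
It takes endomorphisms of $A$, or of a reduction of $A$, to rational divisor classes. Define
\[
x=[u]-\pr[u]\in H^2(X).
\]
Then $x\ne0$ and $\pr(x)=0$. In particular $x$ is primitive.

\begin{lem}\label{lem:common}
For every reduction $A_s$ there is an identification of the cohomology of the powers of $A_s$ with that of the powers of $A$, compatible with products and with $\spe$, under which $x\in\NS_\RR(X_s)$.
\end{lem}
\begin{proof}
The group $G$ is the stabilizer of finitely many algebraic classes $v_1,\dots,v_r$ on some power $A^N$. By Clozel's theorem \cite{Clo} there is a prime $\ell\ne p$ for which numerical and $\ell$-adic homological equivalence agree on $A_s^N$. We use $\ell$-adic cohomology, an embedding $\QQ_\ell\to\CC$, and the specialization isomorphism.

Define $A_s$, its polarization, its endomorphisms and the cycles $\spe(v_j)$ over a finite field $\mathbb F_q$. Let $\varphi$ be $q^{-1/2}$ times the Frobenius operator on $H^1$. It is a semisimple element of $G$. After enlarging $q$ it lies in $G^\circ$, so its centralizer $G_\varphi$ contains a maximal torus of $G$.

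Let $\mathsf U$ be the unitary group over $\QQ$ of $\End(A_s)_\QQ$ with its Rosati involution. Then $\mathsf U(\RR)$ is compact. By Tate's theorem \cite{Tat}, $\mathsf U(\CC)$ is the centralizer of $\varphi$ in $Sp(H^1(A))$. So $G_\varphi$ is cut out in $\mathsf U(\CC)$ by the equations $f^*\spe(v_j)=\spe(v_j)$.

Here $f\mapsto f^*\spe(v_j)$ is a polynomial map on $\End(A_s)_\QQ$ whose coefficients are rational algebraic classes. By the choice of $\ell$, algebraic classes which are linearly independent over $\QQ$ remain so over $\CC$. Hence $G_\varphi$ is a subgroup of $\mathsf U$ defined over $\QQ$. Take a maximal torus of it defined over $\RR$. This is a maximal torus of $G$, and its real points are compact. Therefore some $G$-conjugate of $T_c$ lies in $\End(A_s)_\RR$.

As $G$ fixes algebraic classes, we may change the identification by an element of $G$. So we may assume $u\in\End(A_s)_\RR$, and then $[u]\in\NS_\RR(X_s)$. The intersection numbers of $[u]$ with the algebraic classes of $X$ are then real, so $\pr[u]\in\NS_\RR(X)$. The claim follows.
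\end{proof}

For $a,b\in H^2(X)$ write $\langle a,b\rangle=\int_X\theta^{d-2}ab$.

\begin{lem}\label{lem:variance}
We have $\int_{G_c}\langle kx,x\rangle\,dk=0$ and $\int_{G_c}\langle kx,x\rangle^2\,dk>0$.
\end{lem}
\begin{proof}
The first integral is $\langle\pr(x),x\rangle=0$. Let $y=\pr(x\otimes x)$, an element of $H^2_{\mathrm{prim}}(X)^{\otimes2}\subset H^4(X^2)$. For the tensor square of the pairing, the second integral is $\langle y,x\otimes x\rangle=\langle y,y\rangle$.

By Lemma \ref{lem:common}, $x$ is a nonzero primitive real divisor class on a reduction of $X$. So $\langle x,x\rangle<0$ by the Hodge index theorem. Contracting the two factors of $y$ gives $\langle x,x\rangle$, and hence $y\ne0$. Moreover, $x\otimes x$ has real intersection numbers with algebraic classes, so $y$ is a real algebraic class on $X^2$. In particular it has type $(2,2)$. The Hodge-Riemann relations give $\langle y,y\rangle>0$.
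\end{proof}

\subsection{Zeros of the averaged central charge}
For $\epsilon\in\RR$ and $m\in\ZZ_{>0}$ consider the polynomial
\[
P_m(\zeta,t)=\int_{G_c}\Bigl(\int_Xe^{-i\theta-\zeta\,kx}\,e^{\epsilon x+t\theta}\Bigr)^m dk.
\]

\begin{prop}\label{prop:zeros}
Fix a sufficiently small $\epsilon>0$, and let $\Delta\subset\CC$ be an open disc centred at $0$. For all large $m$ there are $\zeta\in\Delta$ and $t\in\RR$ with
\[
P_m(\zeta,t)\ne0\quad\text{and}\quad\Imm\frac{\partial_tP_m(\zeta,t)}{P_m(\zeta,t)}<0.
\]
\end{prop}
\begin{proof}
We first find a zero of $P_m(-,0)$ in $\Delta$. For small $\epsilon$ the number $c=\int_Xe^{\epsilon x-i\theta}$ is nonzero. Write
\[
c^{-1}\int_Xe^{\epsilon x-i\theta-\zeta\,kx}=1+\zeta h(k)+O(\zeta^2).
\]
Since $kx$ is primitive, we have $h(k)=c'\epsilon\langle kx,x\rangle+O(\epsilon^2)$, uniformly in $k$, for a constant $c'\neq0$. By Lemma \ref{lem:variance}, for small $\epsilon>0$,
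\begin{equation}\label{eqn:variance}
\int_{G_c}h^2\,dk\ne\Bigl(\int_{G_c}h\,dk\Bigr)^2.
\end{equation}
As $m\to\infty$, uniformly for $\zeta$ in compact sets,
\[
c^{-m}P_m(\zeta/m,0)\longrightarrow\Psi(\zeta)=\int_{G_c}e^{\zeta h(k)}\,dk.
\]
The entire function $\Psi$ has exponential type and $\Psi(0)=1$. If it had no zero, Hadamard's theorem would give $\Psi(\zeta)=e^{b\zeta}$, which contradicts \eqref{eqn:variance}. So by Hurwitz's theorem $P_m(-,0)$ has a zero $\zeta_0=O(1/m)$. For large $m$ it lies in $\Delta$.

Now write $P_m=\prod_j Q_j^{n_j}$, up to a constant, with distinct irreducible factors $Q_j$ and $Q_1(\zeta_0,0)=0$. As a polynomial in $t$, $P_m$ has the constant leading coefficient $(\theta^d/d!)^m$. So $Q_1$ involves $t$. Therefore $\partial_tQ_1$ and the other $Q_j$ are nonzero at all but finitely many points of the curve $Q_1=0$.

Since $P_m(0,0)=c^m\ne0$, for every real $t$ near $0$ the polynomial $Q_1(-,t)$ is nonzero and has a root in $\Delta$. Hence, for some real $t$, the rational function
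\[
\zeta\longmapsto\frac{\partial_tP_m(\zeta,t)}{P_m(\zeta,t)}=\sum_jn_j\frac{\partial_tQ_j(\zeta,t)}{Q_j(\zeta,t)}
\]
has a pole in $\Delta$. Near a pole it takes values with negative imaginary part.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Let $A_0$ be the reduction given by Corollary \ref{cor:lifting}. By Lemma \ref{lem:common} we may regard $x$ as a class in $\NS_\RR(X_0)$. Choose the disc $\Delta$ so small that $i\theta+\zeta x$ is complexified ample on $X_0$ for all $\zeta\in\Delta$. Take $\epsilon$, $m$, $\zeta$ and $t=t_0$ as in Proposition \ref{prop:zeros}.

For $a\in H^2(X)$ let $a^{(m)}$ be the sum of its pullbacks to $X^m=A^{2m}$ from the $m$ factors. Put
\[
\Omega=(i\theta+\zeta x)^{(m)},\qquad z=\pr(e^{-\Omega}).
\]
Then $z$ is an algebraic class on $A^{2m}$, and $Z^z=Z_\Omega\circ\spe$ on $N(A^{2m})$. So $Z^z\in\zZ(A^{2m})$ by Corollary \ref{cor:lifting}. This proves (1), with $n=2m$.

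Let $A_s$ be any reduction. By Lemma \ref{lem:common}, $D=\epsilon x^{(m)}$ is a real divisor class on $A_s^{2m}$, and $H=\theta^{(m)}$ is ample. Computing in cohomology, we find
\[
Z^{\spe(z)}(e^{D+tH})=-\int_{G_c}\int_{X^m}(ke^{-\Omega})\,e^{D+tH}\,dk=-P_m(\zeta,t).
\]
At $t=t_0$ this violates the inequality of Proposition \ref{prop:obstruction}. So $Z^{\spe(z)}$ is not the central charge of a stability condition on $D^b(A_s^{2m})$, which proves (2). \qed

\begin{thebibliography}{BLMNPS}

\bibitem[And]{And} Y.~Andr\'e, \emph{Une introduction aux motifs}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

\bibitem[BLMNPS]{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry and P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES \textbf{133} (2021).

\bibitem[BMS]{BMS} A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi-Yau threefolds}, Invent. Math. \textbf{206} (2016).

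\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007).

\bibitem[Cas]{Cas} J.~W.~S. Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. \textbf{14} (1976).

\bibitem[Che]{Che} Y.~Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.

\bibitem[Clo]{Clo} L.~Clozel, \emph{Equivalence num\'erique et \'equivalence cohomologique pour les vari\'et\'es ab\'eliennes sur les corps finis}, Ann. of Math. \textbf{150} (1999).

\bibitem[FLZ]{FLZ} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[Gor]{Gor} B.~B. Gordon, \emph{A survey of the Hodge conjecture for abelian varieties}, Appendix B in J.~D. Lewis, \emph{A survey of the Hodge conjecture}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem[Hai]{Hai} F.~Haiden, \emph{An extension of the Siegel space of complex abelian varieties and conjectures on stability structures}, arXiv:1808.06364.

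\bibitem[HS]{HS} F.~Haiden and B.~Sung, \emph{The stability manifold of $E\times E\times E$}, arXiv:2410.08028.

\bibitem[HMS]{HMS} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Derived equivalences of K3 surfaces and orientation}, Duke Math. J. \textbf{149} (2009).

\bibitem[Ike]{Ike} A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. \textbf{244} (2021).

\bibitem[Jan]{Jan} U.~Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. \textbf{107} (1992).

\bibitem[Lan]{Lan} S.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975).

\bibitem[Li]{Li} C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem[LLL+]{LLL} C.~Li, Zh.~Liu, Zi.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

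\bibitem[LLPZ]{LLPZ} C.~Li, Zh.~Liu, A.~Perry and X.~Zhao, \emph{Generalized Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem[Lie]{Lie} D.~Lieberman, \emph{Numerical and homological equivalence of algebraic cycles on Hodge manifolds}, Amer. J. Math. \textbf{90} (1968).

\bibitem[Liu]{Liu} Y.~Liu, \emph{Stability conditions on product varieties}, J. Reine Angew. Math. \textbf{770} (2021).

\bibitem[MP]{MP} A.~Maciocia and D.~Piyaratne, \emph{Fourier-Mukai transforms and Bridgeland stability conditions on abelian threefolds}, Algebr. Geom. \textbf{2} (2015); \emph{II}, Internat. J. Math. \textbf{27} (2016).

\bibitem[Muk]{Muk} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).

\bibitem[Mum]{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Orl]{Orl} D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009).

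\bibitem[Piy]{Piy} D.~Piyaratne, \emph{Stability conditions under the Fourier-Mukai transforms on abelian threefolds}, arXiv preprint, September 2017.

\bibitem[Pol1]{Pol} A.~Polishchuk, \emph{Constant families of $t$-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007).

\bibitem[Pol2]{PolPhases} A.~Polishchuk, \emph{Phases of Lagrangian-invariant objects in the derived category of an abelian variety}, arXiv:1203.2300.

\bibitem[Tat]{Tat} J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966).

\end{thebibliography}

\end{document}
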